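\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\tI}{\widetilde I}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\cI}{\mathcal I}

\title[R\'enyi conditional mutual information]
{R\'enyi conditional mutual information: data processing, order, and duality}
\author{Claude}
\date{Autonomous unpublished manuscript}


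\begin{document}

\begin{abstract}
Berta, Seshadreesan and Wilde introduced Petz-type and sandwiched R\'enyi
versions of the conditional mutual information $I(A;B|C)$. They proved data
processing on $B$, and conjectured data processing on $A$ and monotonicity in
the order $\alpha$. We disprove both conjectures. For every $\alpha\ne1$, data
processing on $A$ fails for a faithful state in which $A$ and $B$ are classical
and $C$ is a qubit. In the usual parameter ranges, two orders $\alpha<\beta$
are comparable on all states exactly when
\[
\alpha+\beta=2\quad\text{(Petz type)},
\qquad
\alpha^{-1}+\beta^{-1}=2\quad\text{(sandwiched)}.
\]
We then show that no other quantization of the same classical formulas can
have both duality and data processing on both systems. More generally, under a
weak condition on classical conditioning, Shannon's is the only $f$-information
compatible with these two properties. Finally, for $1/2\le\alpha<1$, we give
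two single-letter families that have both properties, are nondecreasing in
$\alpha$, and converge to $I(A;B|C)$. One is additive. The other equals the
R\'enyi distance to Markov chains on classical states.
\end{abstract}

\maketitle

\section{Introduction}

All systems are finite dimensional, logarithms are natural, and $\one$ denotes
an identity operator. A state is \emph{faithful} if it is positive definite and
\emph{classical} if it is diagonal in a fixed product basis. We write $H$ for
the von Neumann entropy and $D(\cdot\|\cdot)$ for the relative entropy. The
conditional mutual information of $\rho=\rho_{ABC}$ is
\[
I(A;B|C)_\rho:=H(AC)+H(BC)-H(C)-H(ABC).
\]
By strong subadditivity \cite{LR}, it is nonnegative and does not increase
under channels on $A$ or on $B$. It is also self-dual:
$I(A;B|C)=I(A;B|D)$ for every pure state on $ABCD$.

Berta, Seshadreesan and Wilde \cite{BSW} asked for a R\'enyi generalization
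with these properties and proposed the following ones. For
$\alpha\in(0,\infty)\setminus\{1\}$, put
\[
s:=1-\alpha,\qquad \gamma:=\frac{1-\alpha}{\alpha}.
\]
For faithful states $\theta$ on $BC$ and $\omega$ on $C$, and for real $p$, let
$T_p(\theta,\omega):=\omega^{-p/2}\theta^p\omega^{-p/2}$. If $\rho_{AC}$ and
$\rho_{BC}$ are faithful and $T\succeq0$ acts on $BC$, set
\begin{align*}
Q_\alpha(\rho;T)
&:=\Tr\bigl(\rho^\alpha\rho_{AC}^{s/2}\,T\,\rho_{AC}^{s/2}\bigr),\\
\tQ_\alpha(\rho;T)
&:=\Tr\bigl(\rho^{1/2}\rho_{AC}^{\gamma/2}\,T\,
\rho_{AC}^{\gamma/2}\rho^{1/2}\bigr)^\alpha .
\end{align*}
The Petz-type and sandwiched R\'enyi conditional mutual informations are
\begin{align}
\Delta_\alpha(\rho)
&:=\tfrac1{\alpha-1}\log Q_\alpha\bigl(\rho;T_s(\rho_{BC},\rho_C)\bigr),
\label{eq:Delta}\\
\tD_\alpha(\rho)
&:=\tfrac1{\alpha-1}\log\tQ_\alpha\bigl(\rho;T_\gamma(\rho_{BC},\rho_C)\bigr),
\label{eq:tDelta}
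\end{align}
and their optimized forms are
\begin{align}
I_\alpha(\rho)
&:=\inf_\theta\tfrac1{\alpha-1}\log Q_\alpha\bigl(\rho;T_s(\theta,\rho_C)\bigr),
\label{eq:I}\\
\tI_\alpha(\rho)
&:=\inf_\theta\sup_\omega\tfrac1{\alpha-1}
\log\tQ_\alpha\bigl(\rho;T_\gamma(\theta,\omega)\bigr).
\label{eq:tI}
\end{align}
At $\alpha=1$ each symbol means $I(A;B|C)_\rho$. With
\[
N_\alpha(\rho):=\Tr_A\bigl(\rho_{AC}^{s/2}\rho^\alpha\rho_{AC}^{s/2}\bigr),
\]
we have $Q_\alpha(\rho;T)=\Tr(N_\alpha(\rho)T)$, and the Sibson identity
\cite[Proposition~8]{BSW} reads
\begin{equation}\label{eq:sibson}
I_\alpha(\rho)=\frac{\alpha}{\alpha-1}
\log\Tr\bigl(\rho_C^{-s/2}N_\alpha(\rho)\rho_C^{-s/2}\bigr)^{1/\alpha}.
\end{equation}

The data-processing inequality (DPI) on $B$ was proved in \cite{BSW}, for
$\alpha\le2$ in the Petz case and for $\alpha\ge1/2$ in the sandwiched case.
Two statements, both supported by numerical evidence, were left open.
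\begin{enumerate}
\item[(A)] These quantities also satisfy DPI on $A$
\cite[Section~2]{BSW}, \cite[Conjecture~1]{SBW}.
\item[(B)] They are nondecreasing in $\alpha$ \cite[Conjecture~34]{BSW}.
\end{enumerate}
We show that both are false, and we determine what survives of each.

\subsection*{Relation to recent work}
Seshadreesan, Berta and Wilde \cite{SBW} assumed (A) in order to prove that
their R\'enyi squashed entanglement is an LOCC monotone. Dupuis and Wilde
\cite{DW} recorded (A) and (B) as open for $\Delta_\alpha$. They obtained
monotonicity in $\alpha$ for a ``swiveled'' modification, which is in general
discontinuous at $\alpha=1$. Two simpler candidates were already known to fail:
linear combinations of R\'enyi entropies \cite{LMW}, and R\'enyi distances to
quantum Markov states \cite{Erker}. A recovery bound conjectured in \cite{SBW}
for general differences of relative entropies was disproved by Bhattacharya
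\cite{Bhattacharya}. Carlen, Frank and Lieb \cite{CFL} showed that
operator-valued products of the kind appearing in $N_\alpha$ are not jointly
concave in independent arguments. Here one argument is a marginal of the
other, and the test operator $T$ depends on the state.

The strongest positive result known to us is due to Rubboli, Arqand and Wilde
\cite{RAW}. They change the formula and introduce a log-Euclidean R\'enyi
conditional mutual information that is monotone under local channels, additive,
monotone in $\alpha$, and convergent to $I(A;B|C)$. Duality is not one of these
four properties. Sections~\ref{sec:duality} and~\ref{sec:construction} show
what adding it rules out, and how it can be added.

Our method comes from the pinching test of Vuong, Shudo and Osaka
\cite[Theorem~4.1]{VSO}, which concerns divergences of two states. They move
along the pairs that solve a fixed Riccati equation. On this family their
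functional is affine and DPI is an equality. The inequality then forces a
transverse derivative to vanish along the whole family, and the resulting
functional equation determines the admissible functions. We apply this idea to
families of tripartite states on which a conjectured inequality is saturated.

\subsection*{Main results}
The paper has four parts. The first settles (A). We give one explicit family
of faithful states in dimension $4\times2\times2$ and one classical channel on
$A$. On this family the channel can strictly increase each of $\Delta_\alpha$,
$I_\alpha$ and $\tD_\alpha$ for every $\alpha\in(0,\infty)\setminus\{1\}$. The
same holds for $\tI_\alpha$ for every such $\alpha\ge1/2$. In the Petz case,
DPI would force the functional equation
\[
\sinh(\alpha h)=\alpha\sinh h,\qquad h>0,
\]
whose only positive solution is $\alpha=1$.

The second part settles (B) for each pair of orders separately. For
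$0<\alpha<\beta\le2$, the inequality $\Delta_\alpha\le\Delta_\beta$ holds on
all states if and only if $\alpha+\beta=2$, and the same is true of $I_\alpha$.
For $\tD_\alpha$ and $1/2\le\alpha<\beta<\infty$, the condition is
$\alpha^{-1}+\beta^{-1}=2$. A single three-qubit state has
$\tD_\alpha<I(A;B|C)$ for all $\alpha>1$.

The third part does not depend on any quantum formula. Duality and DPI on both
systems imply an inequality between classical distributions, and this
inequality also has a large equality set. Differentiating across that set
excludes Sibson's information of every order $\alpha\ne1$, as well as every
$f$-information other than Shannon's. Thus no choice of operator ordering can
give a self-dual version of \eqref{eq:Delta} or \eqref{eq:I} with DPI on both
systems.

The fourth part shows that the obstruction disappears, for $1/2\le\alpha<1$,
when the classical divergence is minimized over all Markov chains. We obtain
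self-dual families with DPI on both systems that are nondecreasing in $\alpha$
and converge to $I(A;B|C)$.

These four parts occupy Sections~\ref{sec:dpi}, \ref{sec:order},
\ref{sec:duality} and~\ref{sec:construction}, respectively.

\section{A flat family and data processing}\label{sec:dpi}

Let $B$ and $C$ be qubits, and let $A$ have the basis
$|0\rangle,\dots,|3\rangle$. In terms of the Pauli matrices, define
\[
\xi_k:=\cos\tfrac{2\pi k}3\,\sigma_x+\sin\tfrac{2\pi k}3\,\sigma_y,
\qquad
X_k:=\one\otimes\xi_k,
\qquad
Z:=\sigma_z\otimes\sigma_z,
\]
for $k=1,2,3$. The operators $X_k$ and $Z$ act on $BC$ and satisfy
\begin{equation}\label{eq:relations}
X_k^2=Z^2=\one,\qquad X_kZ=-ZX_k,\qquad X_1+X_2+X_3=0 .
\end{equation}
For $r\ge0$ and $r^2+t^2<1$, consider the faithful state
\begin{equation}\label{eq:family}
\rho^{r,t}:=\frac18\proj0\otimes\bigl(\one+\tfrac12Z\bigr)
+\frac1{24}\sum_{k=1}^3\proj k\otimes(\one+rX_k+tZ).
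\end{equation}
Write $\theta_x:=\frac14(\one+xZ)$ for $|x|<1$. The marginals of
\eqref{eq:family} are
\begin{gather*}
\rho^{r,t}_{AC}=\frac14\proj0\otimes\one
+\frac1{12}\sum_{k=1}^3\proj k\otimes(\one+r\xi_k),\\
\rho^{r,t}_{BC}=\theta_{1/4+t/2},
\qquad
\rho^{r,t}_C=\tfrac12\one .
\end{gather*}
The last two do not depend on $r$.

Let $\mathcal M$ be the channel that measures $A$ in the given basis, keeps the
outcome $0$, and replaces any other outcome by a uniformly random element of
$\{1,2,3\}$. By \eqref{eq:relations},
\begin{equation}\label{eq:channel}
(\mathcal M\otimes\mathrm{id}_{BC})(\rho^{r,t})=\rho^{0,t}.
\end{equation}
Throughout this section, $\alpha\in(0,\infty)\setminus\{1\}$.

The first proposition shows that the Petz-type quantities are constant on the
line $t=0$, and computes the derivative across that line.

\begin{proposition}\label{prop:flat}
Put $N(r,t):=N_\alpha(\rho^{r,t})$ and $r=\tanh h$. Then
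\begin{align}
N(r,0)&=N_0:=2^{-2-\alpha}\bigl((\one+\tfrac12Z)^\alpha+\one\bigr),
\label{eq:N0}\\
\frac{\partial N}{\partial t}(r,0)
&=2^{-2-\alpha}\,\frac{\sinh(\alpha h)}{\sinh h}\,Z,
\label{eq:Nt}
\end{align}
where the quotient is read as $\alpha$ when $h=0$.
\end{proposition}

\begin{proof}
Both $\rho^{r,t}$ and $\rho^{r,t}_{AC}$ are block diagonal in $A$. With
$Y_k:=\one+rX_k$, we therefore have
\begin{equation}\label{eq:N}
2^{2+\alpha}N(r,t)=(\one+\tfrac12Z)^\alpha
+\frac13\sum_{k=1}^3Y_k^{s/2}(Y_k+tZ)^\alpha Y_k^{s/2}.
\end{equation}
At $t=0$ the $k$th summand is $Y_k$, and these average to $\one$. This gives
\eqref{eq:N0}.

For $r=0$, formula \eqref{eq:Nt} is immediate from \eqref{eq:N}. For $r>0$, the
operator $Z$ interchanges the two eigenspaces of $Y_k$, whose eigenvalues are
$1\pm r$. By the divided-difference formula \cite[Theorem~V.3.3]{Bhatia}, the
derivative of the $k$th summand at $t=0$ is
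\[
(1-r^2)^{s/2}\,\frac{(1+r)^\alpha-(1-r)^\alpha}{2r}\,Z .
\]
Substituting $1\pm r=e^{\pm h}/\cosh h$ yields \eqref{eq:Nt}.
\end{proof}

For the sandwiched quantities we use the Araki--Lieb--Thirring inequality
\cite{Araki} with its equality case \cite[Theorem~2.1]{Hiai}. If $Y,T\succeq0$
and $\alpha>1$, then
\begin{equation}\label{eq:ALT}
\Tr\bigl(Y^{1/2}TY^{1/2}\bigr)^\alpha\le\Tr\bigl(Y^\alpha T^\alpha\bigr).
\end{equation}
The inequality is reversed for $0<\alpha<1$. In both cases equality holds if
and only if $YT=TY$.

When $\alpha>1$, we have $\gamma<0$, so $T_\gamma(\theta,\omega)$ extends
continuously to all states $\omega$. We use this extension below. Define
\[
R_r(\theta,\omega)
:=2^{2+\alpha}\,\tQ_\alpha\bigl(\rho^{r,0};T_\gamma(\theta,\omega)\bigr).
\]

\begin{lemma}\label{lem:sandwiched}
Let $0<r<1$ and $0<|x|<1$. If $\alpha<1$, then
$R_r(\theta_x,\omega)>R_0(\theta_x,\omega)$ for every faithful state $\omega$.
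If $\alpha>1$, then $R_r(\theta_x,\omega)<R_0(\theta_x,\omega)$ for every state
$\omega$.
\end{lemma}

\begin{proof}
Put $T=T_\gamma(\theta,\omega)$ and $Y_k=\one+rX_k$. Since
$1+\gamma=1/\alpha$, a blockwise computation gives
\begin{equation}\label{eq:R}
\begin{split}
R_r(\theta,\omega)
={}&\Tr\bigl((\one+\tfrac12Z)^{1/2}\,T\,(\one+\tfrac12Z)^{1/2}\bigr)^\alpha\\
&+\frac13\sum_{k=1}^3
\Tr\bigl(Y_k^{1/(2\alpha)}\,T\,Y_k^{1/(2\alpha)}\bigr)^\alpha .
\end{split}
\end{equation}
The first term does not depend on $r$. For $r=0$, the second term is
$\Tr T^\alpha=\frac13\sum_k\Tr(Y_kT^\alpha)$. Hence \eqref{eq:ALT} and its
reverse, applied with $Y=Y_k^{1/\alpha}$, give the non-strict forms of both
assertions. Equality would require $T$ to commute with every $X_k$. Since the
$\xi_k$ generate all operators on $C$, this means that $T=T_B\otimes\one$ for
some $T_B$.

For $\theta=\theta_x$, write $\theta_x^\gamma=c_0\one+c_1Z$, where $c_0>0$ and
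$c_1\ne0$. With $W:=\omega^{-\gamma/2}$,
\[
T=c_0\,\one\otimes W^2+c_1\,\sigma_z\otimes W\sigma_zW .
\]
Thus $T=T_B\otimes\one$ would make both $W^2$ and $W\sigma_zW$ scalar. The
first condition makes $W$ a positive scalar, and then the second fails.
\end{proof}

We can now disprove conjecture (A) at every order.

\begin{theorem}\label{thm:dpi}
Let $\alpha\in(0,\infty)\setminus\{1\}$ and $0<r<1$.
\begin{enumerate}
\item[\rm(i)] If $F$ is $\Delta_\alpha$ or $I_\alpha$, then
$F(\rho^{r,t})<F(\rho^{0,t})$ for all sufficiently small $t$ with
$(\alpha-1)t>0$.
\item[\rm(ii)] We have $\tD_\alpha(\rho^{r,0})<\tD_\alpha(\rho^{0,0})$.
\item[\rm(iii)] If $\alpha\ge1/2$, then
$\tI_\alpha(\rho^{r,0})<\tI_\alpha(\rho^{0,0})$.
\end{enumerate}
By \eqref{eq:channel}, each of these quantities violates DPI on $A$.
\end{theorem}

\begin{proof}
(i) The function $\delta(t):=F(\rho^{r,t})-F(\rho^{0,t})$ is smooth near $0$,
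by \eqref{eq:Delta} and \eqref{eq:sibson}. The two states have the same
marginals on $BC$ and $C$. Hence \eqref{eq:N0} gives $\delta(0)=0$, and the
terms coming from the variation of $\rho_{BC}$ cancel in $\delta'(0)$. By
\eqref{eq:Nt},
\[
\delta'(0)=\frac{2^{-2-\alpha}}{\alpha-1}
\left(\frac{\sinh(\alpha h)}{\sinh h}-\alpha\right)\Tr(Z\Lambda),
\]
where
\[
\Lambda=\frac{\theta_{1/4}^{\,s}}{\Tr(N_0\theta_{1/4}^{\,s})}
\quad\text{if }F=\Delta_\alpha,
\qquad
\Lambda=\frac{N_0^{\gamma}}{\Tr N_0^{1/\alpha}}
\quad\text{if }F=I_\alpha .
\]
Both $\theta_{1/4}$ and $N_0$ are functions of $Z$, and both are larger on its
$+1$ eigenspace. Therefore $\Tr(Z\Lambda)$ is nonzero and has the sign of
$1-\alpha$. The function $y\mapsto(\sinh y)/y$ is strictly increasing on
$(0,\infty)$, so the bracket is nonzero and has the sign of $\alpha-1$. It
follows that $(\alpha-1)\delta'(0)<0$, which proves (i).

(ii) Apply Lemma~\ref{lem:sandwiched} with $x=1/4$ and $\omega=\one/2$.

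(iii) Put
\[
\Psi(\theta):=
\begin{cases}
\inf_\omega R_0(\theta,\omega),&1/2\le\alpha<1,\\
\sup_\omega R_0(\theta,\omega),&\alpha>1.
\end{cases}
\]
To compute $\tI_\alpha(\rho^{0,0})$, one maximizes $\Psi$ in the first case and
minimizes it in the second.

We first reduce to the states $\theta_x$. In the first case $\gamma\in(0,1]$,
so $\theta\mapsto\theta^\gamma$ is operator concave. The map
$S\mapsto\Tr S^\alpha$ is concave and increasing, and hence $\Psi$ is concave.
In the second case $\gamma\in(-1,0)$, and the same argument shows that $\Psi$
is convex. By \eqref{eq:R}, $\Psi$ is invariant under conjugation by every
product of two Pauli matrices, identities allowed, that commutes with $Z$.
Averaging over these conjugations sends $\theta$ to some $\theta_x$. It is
therefore enough to optimize $\psi(x):=\Psi(\theta_x)$ over $|x|<1$.

For diagonal $\omega$, formula \eqref{eq:R} gives
\begin{equation}\label{eq:diagonal}
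R_0(\theta_x,\omega)=g(x)\Tr\omega^{-s},
\qquad
g(x):=n_+\Bigl(\frac{1+x}4\Bigr)^{s}+n_-\Bigl(\frac{1-x}4\Bigr)^{s},
\end{equation}
where $n_\pm:=1+(1\pm\frac12)^\alpha$. Since $n_+>n_-$, the number $g'(0)$ is
nonzero and has the sign of $s$.

Suppose that $1/2\le\alpha<1$, and let $W=\omega^{-\gamma/2}$. In terms of
Schatten norms,
\[
R_0(\theta_x,\omega)
=\bigl\|\theta_x^{\gamma/2}W(\one+\tfrac12Z)^{1/2}\bigr\|_{2\alpha}^{2\alpha}
+\bigl\|\theta_x^{\gamma/2}W\bigr\|_{2\alpha}^{2\alpha}.
\]
Since $2\alpha\ge1$, deleting off-diagonal entries does not increase these
norms. Two applications of Jensen's inequality then give
\[
R_0(\theta_x,\omega)
\ge g(x)\bigl(W_{00}^{2\alpha}+W_{11}^{2\alpha}\bigr)
\ge g(x)\bigl(\omega_{00}^{-s}+\omega_{11}^{-s}\bigr)
\ge2^{1+s}g(x),
\]
with equality at $\omega=\one/2$. Thus $\psi=2^{1+s}g$. The function $g$ is
concave, $g'(0)>0$, and $g'(x)\to-\infty$ as $x\uparrow1$. So $\psi$ attains
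its maximum at some $x_*\in(0,1)$.

By Lemma~\ref{lem:sandwiched} and \eqref{eq:R},
$R_r(\theta_{x_*},\omega)\ge\Tr T_\gamma(\theta_{x_*},\omega)^\alpha$. This
tends to infinity as $\omega$ approaches a singular state, so
$R_r(\theta_{x_*},\cdot)$ has a faithful minimizer $\omega_*$. Using the lemma
again,
\[
\sup_\theta\inf_\omega R_r
\ge R_r(\theta_{x_*},\omega_*)
>R_0(\theta_{x_*},\omega_*)
\ge\psi(x_*)
=\sup_\theta\inf_\omega R_0 .
\]
Since $\alpha-1<0$, this proves (iii) in the first case.

Now let $\alpha>1$. The supremum over $\omega$ is a maximum over the compact set
of all states. The function $\psi$ is convex and finite on $(-1,1)$, and
$\psi(x)\ge2^{1+s}g(x)\to\infty$ as $|x|\to1$. Hence it has a minimizer $x_*$.

We claim that $x_*\ne0$. At $x=0$ we have
$T=4^{-\gamma}\one\otimes\omega^{-\gamma}$. Applying \eqref{eq:ALT} to the
first term of \eqref{eq:R} gives
\[
R_0(\theta_0,\omega)\le g(0)\Tr\omega^{-s},
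\]
with equality exactly when $\omega$ is diagonal. The right side depends only on
the spectrum of $\omega$, so every maximizer at $x=0$ is diagonal. By
\eqref{eq:diagonal}, $\partial_xR_0(\theta_x,\omega)|_{x=0}<0$ at each
maximizer. Because $\alpha>1$, this derivative is jointly continuous in
$(x,\omega)$. Danskin's theorem \cite{Danskin} says that the right derivative
of $\psi$ at $0$ is the largest of its values over the maximizers. That right
derivative is therefore negative, and the claim follows.

Finally, let $\omega_*$ maximize $R_r(\theta_{x_*},\cdot)$. By
Lemma~\ref{lem:sandwiched},
\[
\inf_\theta\sup_\omega R_r
\le R_r(\theta_{x_*},\omega_*)
<R_0(\theta_{x_*},\omega_*)
\le\psi(x_*)
=\inf_\theta\sup_\omega R_0 .
\]
This proves (iii) in the second case.
\end{proof}

\begin{remark}
At $\alpha=2$ the violation can be checked in rational arithmetic. With
$m=\frac14+\frac t2$, formula \eqref{eq:N} gives
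\[
e^{\Delta_2(\rho^{r,t})}
=\frac1{2(1-m^2)}
\left[\frac94+\frac{t^2}{1-r^2}
-m\left(1+\frac{2t}{\sqrt{1-r^2}}\right)\right].
\]
For $r=3/5$ and $t=1/10$, the channel $\mathcal M$ raises this number from
$3025/2912$ to $3040/2912$.
\end{remark}

\section{Exact comparison of orders}\label{sec:order}

For conjecture (B) we use states at which the derivative in $\alpha$ vanishes
at $\alpha=1$, so that the next term of the expansion decides.

Let $A$, $B$ and $C$ all have dimension $d\ge2$, and let
$\Omega=d^{-1/2}\sum_i|ii\rangle$. Define isometries from $\mathbb C^d$ into
$ABC$ by
\[
V_1x:=\Omega_{AC}\otimes x_B,
\qquad
V_2x:=\Omega_{BC}\otimes x_A .
\]
They satisfy $V_1^*V_2=d^{-1}\one$. For $\varepsilon\in\{1,-1\}$, put
\[
c:=\frac\varepsilon d,\qquad
L:=d+\varepsilon,\qquad
w_\pm:=\frac{1\pm c}2,\qquad
V:=\frac{V_1+\varepsilon V_2}{2\sqrt{w_+}} .
\]
Then $V$ is an isometry, and
\[
\rho_{d,\varepsilon}:=d^{-1}VV^*
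\]
is a state. For $\varepsilon=1$ it is the Choi state of the symmetric universal
cloning channel \cite{Werner}. For $p\in[-1,1]$ and $\eta>0$, define
\[
k_\pm(p):=\bigl(1\pm c(L^{\pm p}-1)\bigr)^2
\]
and
\[
E(p,\eta):=
\begin{cases}
-\dfrac1{p\eta}\log\bigl(w_+k_+(p)^\eta+w_-k_-(p)^\eta\bigr),&p\ne0,\\[2mm]
-2c\log L,&p=0.
\end{cases}
\]

\begin{proposition}\label{prop:cloner}
The marginals of $\rho=\rho_{d,\varepsilon}$ on $AC$ and $BC$ are faithful. For
$0<\alpha\le2$,
\[
\Delta_\alpha(\rho)=\log4+E(s,1),
\qquad
I_\alpha(\rho)=\log4+E(s,1/\alpha),
\]
and for $1/2\le\alpha<\infty$,
\[
\tD_\alpha(\rho)=\log4+E(\gamma,1).
\]
\end{proposition}

\begin{proof}
Let $S_j:=2V_jV_j^*-\one$. The projection $V_1V_1^*$ is $\proj\Omega_{AC}$, and
$V_2V_2^*$ is $\proj\Omega_{BC}$. Each has expectation $w_+$ in $\rho$. The
state $\rho$ commutes with $U\otimes U\otimes\overline U$ for every unitary
$U$. Hence $\rho_{AC}$ and $\rho_{BC}$ are linear combinations of
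$\proj\Omega$ and $\one$, with eigenvalues
\[
\lambda_+=w_+=\frac L{2d},
\qquad
\lambda_-=\frac{w_-}{d^2-1}=\frac1{2dL}.
\]
In other words,
\begin{equation}\label{eq:marginals}
\rho_{AC}=\frac{L^{S_1}}{2d},
\qquad
\rho_{BC}=\frac{L^{S_2}}{2d},
\qquad
\rho_C=\frac{\one}d .
\end{equation}
Since $H(ABC)=H(C)=\log d$ and $H(AC)=H(BC)=\log(2d)-c\log L$, the formulas
hold at $\alpha=1$.

The map $V':=(V_1-\varepsilon V_2)/(2\sqrt{w_-})$ is an isometry whose range is
orthogonal to that of $V$, and
\[
V_1=\sqrt{w_+}\,V+\sqrt{w_-}\,V',
\qquad
\varepsilon V_2=\sqrt{w_+}\,V-\sqrt{w_-}\,V' .
\]
Use $V$ and $V'$ to identify the sum of their ranges with
$\mathbb C^2\otimes\mathbb C^d$. This subspace reduces $S_1$ and $S_2$, which
act on the first factor as
\[
S_1=c\,\sigma_z+\sqrt{1-c^2}\,\sigma_x,
\qquad
S_2=c\,\sigma_z-\sqrt{1-c^2}\,\sigma_x .
\]
Moreover, $Vx=v\otimes x$ with $v=(1,0)$. The eigenvectors of $S_2$ for the
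eigenvalues $\pm1$ are $f_\pm=(\sqrt{w_\pm},\mp\sqrt{w_\mp})$, and
$\langle f_\pm,S_1v\rangle=\sqrt{w_\pm}\,(2c\mp1)$. With $y=p\log L$, we obtain
\begin{align*}
\langle f_\pm,e^{yS_1/2}v\rangle
&=\sqrt{w_\pm}\,\bigl(\cosh\tfrac y2+(2c\mp1)\sinh\tfrac y2\bigr)\\
&=\sqrt{w_\pm}\,e^{\mp y/2}\bigl(1\pm c(e^{\pm y}-1)\bigr).
\end{align*}
Thus, for $\Pi_\pm:=(\one\pm S_2)/2$,
\begin{equation}\label{eq:compression}
V^*\rho_{AC}^{p/2}\,\Pi_\pm\,\rho_{AC}^{p/2}V
=(2d)^{-p}L^{\mp p}\,w_\pm k_\pm(p)\,\one .
\end{equation}

Put $q(p):=w_+k_+(p)+w_-k_-(p)$. Equations \eqref{eq:marginals} and
\eqref{eq:compression} give
\[
V^*\rho_{AC}^{p/2}\,T_p(\rho_{BC},\rho_C)\,\rho_{AC}^{p/2}V
=(4d)^{-p}q(p)\,\one .
\]
Hence the trace in \eqref{eq:Delta} equals $4^{-s}q(s)$, and the trace in
\eqref{eq:tDelta} equals $4^{-s}q(\gamma)^\alpha$. This proves the formulas for
$\Delta_\alpha$ and $\tD_\alpha$.

The operator $M:=\rho_C^{-s/2}N_\alpha(\rho)\rho_C^{-s/2}$ on $BC$ commutes
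with every $U\otimes\overline U$, so it is a combination of $\Pi_+$ and
$\Pi_-$. By \eqref{eq:compression},
\[
\Tr(M\Pi_\pm)=4^{-s}\lambda_\pm^{-s}w_\pm k_\pm(s).
\]
As an operator on $BC$, the projection $\Pi_\pm$ has rank $w_\pm/\lambda_\pm$.
So the corresponding eigenvalue of $M$ is $4^{-s}\lambda_\pm^\alpha k_\pm(s)$,
and
\[
\Tr M^{1/\alpha}
=4^{-s/\alpha}\bigl(w_+k_+(s)^{1/\alpha}+w_-k_-(s)^{1/\alpha}\bigr).
\]
The formula for $I_\alpha$ now follows from \eqref{eq:sibson}.
\end{proof}

The next theorem lists all the instances of conjecture (B) that are true for
these three quantities in the stated ranges. Its positive half is an
application of H\"older's inequality, in the spirit of the special cases
treated in \cite[Section~8]{BSW}. The contribution here is the converse.

\begin{theorem}\label{thm:order}
Let $\alpha<\beta$.
\begin{enumerate}
\item[\rm(i)] Let $\alpha,\beta\in(0,2]$, and let $F$ stand for $\Delta$ or
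$I$. Then $F_\alpha\le F_\beta$ on all faithful tripartite states if and only
if $\alpha+\beta=2$.
\item[\rm(ii)] Let $\alpha,\beta\in[1/2,\infty)$. Then
$\tD_\alpha\le\tD_\beta$ on all faithful tripartite states if and only if
$\alpha^{-1}+\beta^{-1}=2$.
\end{enumerate}
For every other pair in these ranges, the difference of the two quantities
takes both signs on faithful states.
\end{theorem}

\begin{proof}
For a faithful $\theta$, put $K_p:=\theta^{p/2}\rho_C^{-p/2}\rho_{AC}^{p/2}$.
Then $K_p^*K_{-p}=\one$. Let $s$ and $\gamma$ be the parameters attached to
$\alpha$. If $\alpha+\beta=2$, then $s>0$ and
\[
1=\Tr\bigl(\rho^{\alpha/2}K_s^*K_{-s}\rho^{\beta/2}\bigr)
\le\|K_s\rho^{\alpha/2}\|_2\,\|K_{-s}\rho^{\beta/2}\|_2 .
\]
Equivalently,
\[
-\tfrac1s\log Q_\alpha\bigl(\rho;T_s(\theta,\rho_C)\bigr)
\le\tfrac1s\log Q_\beta\bigl(\rho;T_{-s}(\theta,\rho_C)\bigr).
\]
Choosing $\theta=\rho_{BC}$ gives $\Delta_\alpha\le\Delta_\beta$, and taking
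the infimum over $\theta$ gives $I_\alpha\le I_\beta$. If
$\alpha^{-1}+\beta^{-1}=2$, then $\gamma>0$ and H\"older's inequality gives
\[
1\le\|K_\gamma\rho^{1/2}\|_{2\alpha}\,\|K_{-\gamma}\rho^{1/2}\|_{2\beta}.
\]
For $\theta=\rho_{BC}$ this is $\tD_\alpha\le\tD_\beta$.

For the converse, fix $p$, $\eta$ and $\varepsilon$, and let $d\to\infty$. We
claim that there is a constant $C=C(p,\eta,\varepsilon)>0$ such that
\begin{equation}\label{eq:asymptotic}
-\varepsilon E(p,\eta)\sim
\begin{cases}
C\,d^{|p|-1},&0<|p|\le1,\\
C\,d^{-1}\log d,&p=0.
\end{cases}
\end{equation}
This is clear for $p=0$. If $p\ne0$ has sign $\sigma$, then
\[
k_\sigma(p)=\bigl(1+\sigma\varepsilon\,d^{|p|-1}(1+o(1))\bigr)^2,
\qquad
k_{-\sigma}(p)=1+O(d^{-1}),
\]
and $w_\pm\to1/2$. For $|p|<1$, the sum inside the logarithm in $E$ is
\[
1+\sigma\varepsilon\eta\,d^{|p|-1}(1+o(1)),
\]
which gives \eqref{eq:asymptotic} with $C=1/|p|$. For $|p|=1$, the sum tends to
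$\frac12\bigl(1+(1+\sigma\varepsilon)^{2\eta}\bigr)$. The logarithm of this
limit is nonzero and has the sign $\sigma\varepsilon$, so
\eqref{eq:asymptotic} holds again.

It follows that, whenever $|p|>|p'|$, the difference
$E(p,\eta)-E(p',\eta')$ is nonzero and has the sign $-\varepsilon$ for all
large $d$. Both values of $\varepsilon$ are available, so both signs occur.
For $\alpha\ne\beta$, we have $|1-\alpha|=|1-\beta|$ only if $\alpha+\beta=2$.
Likewise $|\alpha^{-1}-1|=|\beta^{-1}-1|$ only if
$\alpha^{-1}+\beta^{-1}=2$. Proposition~\ref{prop:cloner} therefore gives both
signs for every remaining pair.

Finally, \eqref{eq:Delta}, \eqref{eq:tDelta}, \eqref{eq:sibson} and
$I(A;B|C)$ are continuous at $\rho_{d,\varepsilon}$, because the marginals that
enter with negative powers are faithful. Adding a small multiple of the
maximally mixed state gives faithful examples.
\end{proof}

Large dimension is not needed to refute the conjecture itself.

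\begin{corollary}\label{cor:qubits}
The three-qubit state $\rho=\rho_{2,1}$ has $I(A;B|C)_\rho=\log(4/3)$, while
\begin{align*}
I_\alpha(\rho)\le\Delta_\alpha(\rho)&<\log(4/3)
&&\text{for }1<\alpha<2,\\
\tD_\alpha(\rho)&<\log(4/3)
&&\text{for }1<\alpha<\infty .
\end{align*}
\end{corollary}

\begin{proof}
Here $c=1/2$ and $L=3$. With $z=3^p$ and $q$ as in the proof of
Proposition~\ref{prop:cloner},
\[
q(p)-z=\frac{3(1+z)^2+(3-z^{-1})^2}{16}-z
=\frac{(z-1)^3(3z-1)}{16z^2}.
\]
This is negative for $-1<p<0$. Hence $E(p,1)<-\log3=E(0,1)$ on that interval.
\end{proof}

\begin{remark}
Expanding $q$ at $p=0$ gives
\[
\Delta_\alpha(\rho_{d,\varepsilon})
=I(A;B|C)-\tfrac13c(1-c^2)(\log L)^3(\alpha-1)^2+O(|\alpha-1|^3).
\]
There is no linear term. Monotonicity in $\alpha$ would force the quadratic
term to vanish as well, and it does not when $L>1$. In particular, the
neighborhood of $\alpha=1$ on which monotonicity is obtained in \cite{BSW}
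cannot be chosen independently of the state, even for faithful three-qubit
states.
\end{remark}

\section{Duality and classical rigidity}\label{sec:duality}

One might hope to repair Theorem~\ref{thm:dpi} by choosing another quantum
extension of the same classical expressions. We now show that this is
impossible if duality is kept.

Let $\cI(A;B|C)$ be a real-valued functional on all tripartite states, and
write $\cI(A;B)$ when $C$ is trivial. We identify classical states with
probability distributions.

\begin{definition}\label{def:axioms}
We consider three conditions on $\cI$.
\begin{enumerate}
\item[(M)] $\cI(A;B|C)$ does not increase under channels on $A$ or on $B$.
\item[(D)] Either $\cI(A;B|C)=\cI(A;B|D)$ for all pure states on $ABCD$, or
$\cI(A;B|C)=\cI(B;A|D)$ for all such states.
\item[(C)] For every strictly positive distribution $P_{ABC}$,
\[
\cI(A;B|C)_P\ge\min_c\cI(A;B)_{P(\cdot,\cdot|c)} .
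\]
\end{enumerate}
\end{definition}

The second alternative in (D) is the duality proved for $I_\alpha$ in
\cite[Theorem~32]{BSW}. Condition (C) holds whenever the conditional quantity
is a mean of its values given $C=c$. For example, on classical states the
numbers $e^{(\alpha-1)\Delta_\alpha}$ and $e^{(\alpha-1)I_\alpha/\alpha}$ are
the $P_C$-averages of their conditional values.

The first two conditions imply a weak chain rule. An inequality of this kind
appears for the fidelity of recovery in \cite{SW}.

\begin{lemma}\label{lem:chain}
If $\cI$ satisfies {\rm(M)} and {\rm(D)}, then
\begin{equation}\label{eq:chain}
\cI(A;B_1B_2|C)\ge\cI(A;B_1|B_2C)
\end{equation}
for every state on $AB_1B_2C$.
\end{lemma}

\begin{proof}
Let $D$ purify the state. Under the first alternative in (D),
\[
\cI(A;B_1B_2|C)=\cI(A;B_1B_2|D)\ge\cI(A;B_1|D)=\cI(A;B_1|B_2C).
\]
Under the second, replace the two middle terms by $\cI(B_1B_2;A|D)$ and
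$\cI(B_1;A|D)$.
\end{proof}

Inequality \eqref{eq:chain} can be tested on classical states. The next
proposition turns it into a functional equation. Let $\mathsf u$ be the uniform
distribution on $n$ points.

\begin{proposition}\label{prop:equation}
Let $\cI$ satisfy {\rm(M)}, {\rm(D)} and {\rm(C)}, and let $n\ge3$. Let
$\Phi(x,\mu)$ be a $C^1$ function on $(0,\infty)^n\times(0,\infty)^n$. Assume
that it is homogeneous of degree one in $x$ and invariant under simultaneous
permutations of the coordinates of $x$ and $\mu$. Suppose that, for some
strictly monotone function $\varphi$,
\[
\cI(A;B)_P=\varphi\Bigl(\sum_b\Phi\bigl(P(\cdot,b),P_A\bigr)\Bigr)
\]
for all strictly positive distributions $P_{AB}$ with $|A|=n$. Then there is a
constant $\kappa$ such that
\begin{equation}\label{eq:functional}
\frac{\partial\Phi}{\partial\mu_1}(x,\mathsf u)
-\frac{\partial\Phi}{\partial\mu_2}(x,\mathsf u)
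=\kappa\,(x_1-x_2),
\qquad x\in(0,\infty)^n .
\end{equation}
\end{proposition}

\begin{proof}
Write $\Gamma(P,\mu):=\sum_b\Phi(P(\cdot,b),\mu)$, and identify the alphabet of
$A$ with $\mathbb Z_n$. Given a strictly positive $P$, define a distribution on
$AB_1B_2$ by
\[
\widehat P(a,b,j):=\tfrac1nP(a-j,b),\qquad j\in\mathbb Z_n .
\]
Its $A$-marginal is $\mathsf u$. Homogeneity and permutation invariance give
\[
\cI(A;B_1B_2)_{\widehat P}=\varphi(\Gamma(P,\mathsf u)).
\]
Conditioned on $B_2=j$, the distribution is a relabeling of $P$, and its value
is $\varphi(\Gamma(P,P_A))$. Lemma~\ref{lem:chain} and condition (C) therefore
give
\begin{equation}\label{eq:uniform}
\varphi(\Gamma(P,\mathsf u))\ge\varphi(\Gamma(P,P_A)).
\end{equation}
This is an equality on the whole family $\{P:P_A=\mathsf u\}$.

Take $P$ in that family. Let $P^t$ be obtained by adding $t(e_1-e_2)$ to one
column of $P$, so that $P^t_A=\mathsf u+t(e_1-e_2)$. By \eqref{eq:uniform}, the
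function
\[
t\longmapsto\Gamma(P^t,P^t_A)-\Gamma(P^t,\mathsf u)
\]
does not change sign near $t=0$, where it vanishes. Its derivative at $0$ is
therefore zero. If $\ell(x)$ denotes the left side of \eqref{eq:functional},
this says that $\sum_b\ell(P(\cdot,b))=0$. The function $\ell$ is homogeneous
of degree one, so
\[
\sum_b\ell(x^{(b)})=0
\]
for any finitely many positive vectors $x^{(b)}$ whose sum is a multiple of
$\mathsf u$.

Given positive vectors $x$ and $y$, choose a positive vector $z$ such that
$x+y+z$ is a multiple of $\mathsf u$. Then
\[
\ell(x)+\ell(y)+\ell(z)=0=\ell(x+y)+\ell(z).
\]
Thus $\ell$ is additive and positively homogeneous on $(0,\infty)^n$, and hence
it is the restriction of a linear form. It changes sign when $x_1$ and $x_2$
are interchanged, so it is a multiple of $x_1-x_2$.
\end{proof}

Recall that Sibson's information \cite{Sibson} of order $\alpha$ is
\begin{equation}\label{eq:classical-sibson}
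\frac{\alpha}{\alpha-1}\log\sum_b
\Bigl(\sum_aP_A(a)^{1-\alpha}P(a,b)^\alpha\Bigr)^{1/\alpha}.
\end{equation}
Solving \eqref{eq:functional} gives the following rigidity theorem.

\begin{theorem}\label{thm:rigidity}
Let $\cI$ satisfy {\rm(M)}, {\rm(D)} and {\rm(C)}.
\begin{enumerate}
\item[\rm(i)] Suppose that $f\in C^1(0,\infty)$, that $\varphi$ is strictly
monotone, and that
\[
\cI(A;B)_P=\varphi\Biggl(\sum_{a,b}P_A(a)P_B(b)\,
f\Bigl(\frac{P(a,b)}{P_A(a)P_B(b)}\Bigr)\Biggr)
\]
for all strictly positive $P$. Then
\[
f(x)=c_0+c_1x+c_2x\log x
\]
for some constants $c_0,c_1,c_2$. Thus $\cI(A;B)_P$ is a function of the
Shannon mutual information.
\item[\rm(ii)] For no $\alpha\in(0,\infty)\setminus\{1\}$ does $\cI(A;B)_P$
agree with \eqref{eq:classical-sibson} for all strictly positive $P$. The same
holds with $A$ and $B$ interchanged in \eqref{eq:classical-sibson}.
\end{enumerate}
\end{theorem}

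\begin{proof}
(i) Write $|x|=\sum_ax_a$, and apply Proposition~\ref{prop:equation} to
\[
\Phi(x,\mu)=|x|\sum_a\mu_a\,f\Bigl(\frac{x_a}{|x|\mu_a}\Bigr).
\]
Put $g(y):=f(y)-yf'(y)$. For $|x|=n$, equation \eqref{eq:functional} becomes
\[
n\bigl(g(x_1)-g(x_2)\bigr)=\kappa\,(x_1-x_2).
\]
Since $n\ge3$, this holds for all $x_1,x_2>0$ with $x_1+x_2<n$. Hence $g$ is
affine on $(0,n)$. As $n$ is arbitrary, $g(y)=c_0-c_2y$ on $(0,\infty)$.
Integrating $(f(y)/y)'=-g(y)/y^2$ gives the stated form of $f$.

(ii) Apply Proposition~\ref{prop:equation} with $n=3$ and
\[
\Phi(x,\mu)=\Bigl(\sum_a\mu_a^{1-\alpha}x_a^\alpha\Bigr)^{1/\alpha}.
\]
The left side of \eqref{eq:functional} is then a nonzero constant times
\[
(x_1^\alpha+x_2^\alpha+x_3^\alpha)^{(1-\alpha)/\alpha}
\,(x_1^\alpha-x_2^\alpha).
\]
This depends on $x_3$, whereas the right side does not. For the last
assertion, note that $\cI(B;A|C)$ also satisfies (M), (D) and (C).
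\end{proof}

\begin{corollary}\label{cor:no-extension}
Let $\alpha\in(0,\infty)\setminus\{1\}$. No functional that satisfies {\rm(M)}
and {\rm(D)} agrees with $\Delta_\alpha$, with $\tD_\alpha$, or with
$I_\alpha$ on all faithful classical states.
\end{corollary}

\begin{proof}
On classical states $\tD_\alpha=\Delta_\alpha$, and such a functional would
satisfy (C) by the observation after Definition~\ref{def:axioms}. For trivial
$C$, the quantity $\Delta_\alpha$ has the form in
Theorem~\ref{thm:rigidity}(i) with $f(x)=x^\alpha$, and $I_\alpha$ equals
\eqref{eq:classical-sibson}.
\end{proof}

\section{Self-dual R\'enyi families}\label{sec:construction}

The obstruction in Theorem~\ref{thm:rigidity} comes from inserting the true
marginal $P_A$ as a reference distribution. It is absent for
\begin{equation}\label{eq:markov}
\min_{P'}D_\alpha(P\|P'),
\end{equation}
where $D_\alpha$ is the classical R\'enyi divergence and $P'$ ranges over all
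Markov chains $A-C-B$. For trivial $C$, this is the doubly minimized
information studied in \cite{LP,TH}.

Throughout this section, $1/2\le\alpha<1$ and
$\lambda:=\alpha/(1-\alpha)\ge1$. Define
\begin{equation}\label{eq:G}
G_\alpha(A;B|C)_\rho
:=\min_\tau\bigl\{I(A;B|C)_\tau+\lambda D(\tau\|\rho)\bigr\},
\end{equation}
where $\tau$ ranges over the states supported in the support of $\rho$. This is
a quantity of log-Euclidean type, in the variational form of \cite{MO}. Local
monotonicity, additivity, monotonicity in $\alpha$ and the limit $\alpha\to1$
were established for a log-Euclidean conditional mutual information in
\cite{RAW}, and we claim no novelty for those properties. We include short
proofs for \eqref{eq:G}. What we add is duality, which we obtain from the weak
chain rule.

\begin{proposition}\label{prop:G}
The functional $G_\alpha$ has the following properties.
\begin{enumerate}
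\item[\rm(i)] It is symmetric in $A$ and $B$, is invariant under isometries on
each system, and satisfies {\rm(M)} and \eqref{eq:chain}.
\item[\rm(ii)] It is nonnegative, vanishes exactly when $I(A;B|C)=0$, is
nondecreasing in $\alpha$, and tends to $I(A;B|C)$ as $\alpha\uparrow1$.
\item[\rm(iii)] It is additive on tensor products.
\item[\rm(iv)] The function minimized in \eqref{eq:G} is convex in $\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Symmetry and invariance follow from the definition. Applying a local
channel to both $\tau$ and $\rho$ increases neither term in \eqref{eq:G}, which
gives (M). For \eqref{eq:chain}, the relative entropy term is the same on both
sides, and $I(A;B_1B_2|C)_\tau\ge I(A;B_1|B_2C)_\tau$.

(ii) Both terms in \eqref{eq:G} are nonnegative, the second vanishes only at
$\tau=\rho$, and $\lambda$ increases with $\alpha$. The choice $\tau=\rho$
gives $G_\alpha\le I(A;B|C)_\rho$. A minimizer $\tau_\alpha$ therefore
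satisfies $D(\tau_\alpha\|\rho)\le I(A;B|C)_\rho/\lambda$, so
$\tau_\alpha\to\rho$ as $\alpha\uparrow1$. The limit now follows from
$G_\alpha\ge I(A;B|C)_{\tau_\alpha}$.

(iii) Product states $\tau$ give subadditivity. Conversely, let $\tau$ be a
state of two tripartite systems. Let $\tau_1,\tau_2$ be its marginals and
$\mathsf m$ their mutual information. Then
\[
D(\tau\|\rho_1\otimes\rho_2)
=D(\tau_1\|\rho_1)+D(\tau_2\|\rho_2)+\mathsf m .
\]
Expanding the four entropies in the conditional mutual information gives
\begin{align*}
&I(A_1A_2;B_1B_2|C_1C_2)-I(A_1;B_1|C_1)-I(A_2;B_2|C_2)\\
&\qquad=\mathsf m+I(C_1;C_2)-I(A_1C_1;A_2C_2)-I(B_1C_1;B_2C_2).
\end{align*}
Each of the two subtracted terms on the right is at most $\mathsf m$, so the
right side is at least $-\mathsf m$. Since $\lambda\ge1$, superadditivity
follows.

(iv) The function equals
\[
-H(A|BC)_\tau-H(B|AC)_\tau-H(C)_\tau-(\lambda-1)H(ABC)_\tau
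-\lambda\Tr\tau\log\rho .
\]
Entropy and conditional entropy are concave.
\end{proof}

For a purification $\phi_{ABCD}$ of $\rho$, put
\[
G_\alpha^*(A;B|C)_\rho:=G_\alpha(A;B|D)_\phi .
\]
By Proposition~\ref{prop:G}(i), this does not depend on the purification.
Define
\[
J_\alpha:=\min\{G_\alpha,G_\alpha^*\},
\qquad
\overline J_\alpha:=\tfrac12(G_\alpha+G_\alpha^*).
\]

\begin{theorem}\label{thm:construction}
Let $1/2\le\alpha<1$. Both $J_\alpha$ and $\overline J_\alpha$ are symmetric in
$A$ and $B$ and satisfy {\rm(M)} and {\rm(D)}. Both are nonnegative, vanish
exactly when $I(A;B|C)=0$, are nondecreasing in $\alpha$, and tend to
$I(A;B|C)$ as $\alpha\uparrow1$. Moreover:
\begin{enumerate}
\item[\rm(i)] $\overline J_\alpha$ is additive on tensor products.
\item[\rm(ii)] $J_\alpha$ is superadditive on tensor products and additive on
tensor powers. It satisfies {\rm(C)} and equals \eqref{eq:markov} on classical
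states.
\end{enumerate}
\end{theorem}

\begin{proof}
A channel on $B$ is an isometry into $B_1B_2$ followed by discarding $B_2$.
After the channel, the purifying system is $B_2D$. The weak chain rule for
$G_\alpha$ gives
\[
G_\alpha^*(A;B_1B_2|C)=G_\alpha(A;B_1B_2|D)
\ge G_\alpha(A;B_1|B_2D)=G_\alpha^*(A;B_1|C).
\]
By symmetry, $G_\alpha^*$ satisfies (M). It also inherits parts (ii) and (iii)
of Proposition~\ref{prop:G}, since $I(A;B|D)=I(A;B|C)$ and purifications
tensorize. Exchanging $C$ and $D$ exchanges $G_\alpha$ and $G_\alpha^*$, which
gives (D) for $J_\alpha$ and $\overline J_\alpha$. The remaining common
properties and the additivity statements follow by taking the minimum or the
average.

Now let $\rho$ be a classical state $P$. The function minimized in \eqref{eq:G}
is convex and invariant under diagonal unitaries on each of $A$, $B$ and $C$.
Averaging over these unitaries shows that there is a classical minimizer. For
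classical $\tau$, we have $I(A;B|C)_\tau=\min_{P'}D(\tau\|P')$, with $P'$
ranging over Markov chains. Also, by \cite[Theorem~30]{vEH},
\[
\min_\tau\bigl\{D(\tau\|P')+\lambda D(\tau\|P)\bigr\}=D_\alpha(P\|P').
\]
Interchanging the two minima shows that $G_\alpha$ equals \eqref{eq:markov}.
For classical $\tau$, the function in \eqref{eq:G} can also be written as
\[
\lambda D(\tau_C\|P_C)+\sum_c\tau_C(c)
\Bigl[I(A;B)_{\tau(\cdot,\cdot|c)}
+\lambda D\bigl(\tau(\cdot,\cdot|c)\,\big\|\,P(\cdot,\cdot|c)\bigr)\Bigr].
\]
Hence $G_\alpha$ satisfies (C).

It remains to show that $G_\alpha^*\ge G_\alpha$ on classical states, so that
$J_\alpha=G_\alpha$ there. Purify $P$ by
$\sum_{a,b,c}\sqrt{P(a,b,c)}\,|abc\rangle|abc\rangle_D$. The marginal on $ABD$
is $\sum_cP_C(c)\proj{\phi_c}$, where, for $P_C(c)>0$,
\[
\phi_c:=\sum_{a,b}\sqrt{P(a,b|c)}\,|ab\rangle|abc\rangle_D .
\]
These vectors are orthonormal. Averaging over the unitaries on $D$ that
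multiply by a phase depending only on $c$, we find a minimizer for
$G_\alpha(A;B|D)$ of the form $\tau=\sum_c\pi(c)\proj{\phi_c}$. Put
$P^\pi(a,b,c):=\pi(c)P(a,b|c)$. Then $\tau$ is the $ABD$-marginal of the
corresponding purification of $P^\pi$. Therefore
\begin{align*}
G_\alpha^*(A;B|C)_P
&=I(A;B|D)_\tau+\lambda D(\pi\|P_C)\\
&=I(A;B|C)_{P^\pi}+\lambda D(P^\pi\|P)
\ge G_\alpha(A;B|C)_P .\qedhere
\end{align*}
\end{proof}

\section{Concluding remarks}

Both conjectures on the R\'enyi conditional mutual informations of \cite{BSW}
fail. Data processing on $A$ holds only at $\alpha=1$, and only conjugate
orders are comparable. The counterexamples lie on or near families where the
conjectured inequality is saturated, which may explain why numerical tests did
not find them. The same test, applied to the weak chain rule, shows that
duality and two-sided data processing already restrict the classical formula.
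For $1/2\le\alpha<1$, the R\'enyi distance to Markov chains meets this
restriction and has a self-dual quantum extension.

Several questions remain. The results of \cite{SBW} that assume conjecture (A)
need new proofs, and our examples do not decide whether the R\'enyi squashed
entanglement defined there is an LOCC monotone. We have not classified the
comparable orders for $\tI_\alpha$. Theorem~\ref{thm:construction} does not
cover $\alpha<1/2$ or $\alpha>1$. Finally, we do not know whether a single
family can have the additivity of $\overline J_\alpha$ and the classical values
of $J_\alpha$, together with the properties that they share.

\end{document}
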